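\documentclass[prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\begin{document}
\title{Quantum Ergodicity from a Single Transporting Island}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that one transporting regular island, together with static local
disorder weaker than any prescribed power of Planck's constant, makes almost all
eigenstates of an extended kicked system uniformly distributed over the whole
phase space. Only the center of the island enters the hypothesis. The chaotic
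sea need not be ergodic or carry a current, and non-transporting islands are
filled as well. The theorem applies to the standard map with an accelerator
mode.
\end{abstract}
\maketitle

Which part of classical phase space does a quantum eigenstate occupy? For
ergodic dynamics the answer is a theorem: almost all eigenstates become uniform
in the semiclassical limit~\cite{QE}. For a mixed phase space the semiclassical
eigenfunction hypothesis~\cite{SEH} assigns almost every eigenstate to one
invariant region, regular or chaotic. It has been established, in whole or in
part, for some finite systems with a sharply divided phase space~\cite{mixed}.

Hufnagel, Ketzmerick, Otto, and Schanz~\cite{HKOS} found that \textit{extended}
systems with transporting islands behave differently. Their ``amphibious''
eigenstates cover both the islands and the chaotic sea. The evidence was
numerical, supported by the observation that a localized state carries no
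current. Later work added a flooding criterion for individual tori, random-matrix
models~\cite{flood}, and an application to disordered wires~\cite{wires}. These
arguments are not proofs, and Ref.~\cite{ITS} points out the lack of a
sufficient condition for amphibious states. The current argument gives just one
linear relation between phase-space weights. It cannot distinguish tori of equal
velocity. In a symmetric system such as the standard map it allows purely
regular and purely chaotic states.

Here we give a sufficient condition, with a proof and a stronger conclusion. We
treat the periodic systems with weak disorder that Ref.~\cite{HKOS} set out to
model. If one elliptic point moves by one cell per period, almost all eigenstates
occupy \textit{every} region of phase space in proportion to its area. Random
perturbations are known to produce ergodic eigenstates when they are nonlocal in
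space~\cite{random}, and in finite-volume Anderson models in three or more
dimensions~\cite{YY}. Our system is one-dimensional and arbitrarily long, and the
disorder is local and far below the level spacing of a unit cell.

We consider the kicked system with Floquet operator
\begin{equation}
U_0=e^{-2\pi iT(\hat p)/h}\,e^{-2\pi iV(\hat x)/h},\qquad V(x)=V_0(x)-x^2/2 ,
\end{equation}
where $T$ and $V_0$ are smooth with period 1 and $h$ is the effective Planck
constant. The momentum is defined modulo 1, so the position takes the values
$x=hj$, $j\in\mathbb Z$. The classical map is $p'=p-V'(x)$, $x'=x+T'(p')$. This
class contains the models of Ref.~\cite{HKOS}. Our only dynamical assumption is
that
\begin{equation}\label{island}
\begin{gathered}
\text{some point $(x_0,p_0)$ is mapped to $(x_0\pm1,p_0)$, and the linearized map}\\
\text{there has eigenvalues $e^{\pm2\pi i\nu}$ with $\nu$ real and irrational.}
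\end{gathered}
\end{equation}
The standard map satisfies it for all but countably many kick strengths
$2\pi<K<(4\pi^2+16)^{1/2}$~\cite{standard}.

Let $P_n$ project onto cell $n$, the sites with $-1/2\le x-x_0-n<1/2$. The
disordered system is
\begin{equation}
U=e^{i\varepsilon H}\,\Theta\,U_0,\qquad H=\bigoplus_nH_n,\qquad
\Theta=\sum_ne^{i\theta_n}P_n .
\end{equation}
All $H_n$ and $\theta_n$ are independent. Each $H_n$ is a GUE matrix on cell $n$
with entries of variance $h$, so $\|H_n\|\approx2$. Each $\theta_n$ is a Cauchy
variable of width $\gamma$, as in Lloyd's model~\cite{Lloyd}. We take
\begin{equation}\label{param}
\varepsilon=h^k\quad(k\ge40),\qquad \gamma\ge\varepsilon^{1/10},\qquad
\dist(qh,\mathbb Z)\ge h^2q^{-3/2}\quad\text{for all integers }q\ge1 .
\end{equation}
Since $k$ is arbitrary, both $\varepsilon$ and
$\E|e^{i\theta_n}-1|^2\le2\gamma$ can be made smaller than any given power of
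$h$. The arithmetic condition holds for most small $h$~\cite{dioph}. It is not
needed for uniformly distributed phases, $\gamma=\infty$.

We test eigenstates with the Weyl quantization $\Op(a)$ of a smooth real function
$a(x,p)$ of period 1 in both variables and of zero mean. For a window $\cW$ of
consecutive cells put $B=P_\cW\Op(a)P_\cW$, where $P_\cW=\sum_{n\in\cW}P_n$.
Its time average is
$\langle B\rangle_U=(1-e^{-1/\tau})\sum_{t\ge0}e^{-t/\tau}U^tBU^{-t}$. We write
$\|\cdot\|$, $\|\cdot\|_2$, and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt,
and trace norms.

\medskip\noindent\textit{Theorem. Assume \eqref{island} and \eqref{param}. There
are an absolute constant $c>0$, a constant $C=C(T,V,a,k)$, and a time
$\tau\le\varepsilon^{-2}h^{-1/2}$ such that, for small $h$, every window of at
least $\varepsilon^{-2}h^{-1/2}$ cells and every orthonormal set of eigenstates
$\psi$ of $U$ satisfy
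\begin{equation}\label{thm1}
\E\sum_\psi|\langle\psi|B|\psi\rangle|\le\E\,\|\langle B\rangle_U\|_1
\le Ch^c\,\tr P_\cW .
\end{equation}
For a sample of $J$ sites with periodic boundary conditions and at least
$\varepsilon^{-2}h^{-1/2}$ cells, every orthonormal eigenbasis satisfies
\begin{equation}\label{thm2}
\E\,\frac1J\sum_\psi|\langle\psi|\Op(a)|\psi\rangle|\le Ch^c ,
\end{equation}
uniformly in $J$.}\medskip

By Markov's inequality, all but a vanishing fraction of the eigenstates therefore
become uniform when phase space is folded into one cell. In particular, the
fractions of regular and of chaotic eigenstates both tend to zero. The sample
size may be sent to infinity before $h\to0$, and Eq.~\eqref{thm1} shows that
uniformity already holds within each window.

The mechanism is simple. The states near the center of the island form a one-way
wire with many channels, open at every quasienergy. We call everything else the
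sea, whatever its classical dynamics. Every state of the sea, even a sharply
localized one, is resonant with the wire and decays into it at the same rate
$\Gamma$. The wire thus acts as a reservoir. In a stationary state its
occupation varies slowly in space, and it fills the sea to the same level. The
rest of this Letter makes each of these statements quantitative.

Put $\lambda=\varepsilon/2$, $\ell=\log(1/h)$, and $\delta=h^\kappa$, with a small
absolute constant $\kappa\le1/100$. The scales of the proof are
\begin{equation}\label{scales}
M=\lfloor\delta/h\rfloor,\quad \Gamma=\lambda^2Mh\approx\lambda^2\delta,\quad
\eta=\lambda^2\delta^{9},\quad \eta_1=\lambda^2\delta^{-14},\quad
N=\lceil\lambda^{-2}\delta^{-10}\rceil,\quad
e^{-1/\tau}=\Big(\frac{1-\eta}{1+\eta}\Big)^2 .
\end{equation}
The sign $\lesssim$ hides constants depending on $T,V,a,k$. The sign $\prec$ also
hides a factor $\delta^{-C'}$ with an absolute exponent $C'$. We write $O(\zeta)$
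for a quantity that is $\prec h^{1/3}$. Only finitely many exponents $C'$ occur,
so we can fix $\kappa$ such that all these quantities are below $\delta^{20}$. A
function $\chi_n$ of the cell index is identified with the operator
$\sum\chi_nP_n$, and $\re X=(X+X^\dagger)/2$. We assume $\|\Op(a)\|\le1$ and take
the upper sign in \eqref{island}; for the lower sign, number the cells backwards.

\medskip
We first construct the wire. Shifting $x_0$ by an integer, we may assume
$V'(x_0)=0$. Let $U_0$ act on $L^2(\mathbb R)$ and follow it by the translation
$x\to x-1$. The result $\hat U$ is a Fourier integral operator whose canonical
map has a nonresonant elliptic fixed point. The quantum Birkhoff normal form of
Iantchenko and Sj\"ostrand (Theorem 3.2 and Sec.~4 of Ref.~\cite{IS}) provides an
elliptic Fourier integral operator $\mathcal F$ such that
$\mathcal F^{-1}\hat U\mathcal F$ equals a function of the harmonic oscillator,
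up to terms that vanish to infinite order at the fixed point and $h=0$. The first
$M$ Hermite functions are concentrated within a distance $O(h^{\kappa/2})$ of that
point. Their images under $\mathcal F$ therefore span an $M$-dimensional space
that is invariant under $\hat U$ up to $O(h^\infty)$.

Sample this space by $(\sigma_nf)(j)=h^{1/2}f(hj-n)$. Up to $O(h^\infty)$, the
samples lie in cell $n$, and $\sigma_n$ is isometric by Poisson summation. The
kinetic factor commutes with sampling, and $V(x)-V(x-n)=-nx+n^2/2$. Hence
$U_0\sigma_n$ equals $\sigma_{n+1}\hat U$ times a constant phase. Transporting a
basis from cell to cell gives orthonormal vectors $e_{n\alpha}$ in cell $n$ with
\begin{equation}\label{wire}
U_0e_{n\alpha}=e_{n+1,\alpha}+O(h^\infty),\qquad\alpha=1,\dots,M .
\end{equation}
Let $P_n^\w$ project onto their span, and let $P_n^\s=P_n-P_n^\w$ project onto the
sea.

\medskip
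Next we replace the infinite system by a ring. Nonstationary phase shows that
$\|P_nU_0P_m\|$ and $\|P_n\Op(a)P_m\|$ are $\lesssim(1+|n-m|)^{-3}$. So both
operators commute with any $\chi$ up to $O(\Lip\chi)$, where
$\Lip\chi=\sup_n|\chi_{n+1}-\chi_n|$. Also, cutting a window in two changes $B$ by
$O(1/h)$ in trace norm. It thus suffices to treat a window of between $N/6$ and
$N/3$ cells in the middle of a block $\Lambda$ of $N$ cells. The block has
dimension $d=N/h+O(1)$.

Let $P^\w$ and $P^\s$ be the wire and sea projectors of $\Lambda$. Define a
unitary $u=u_\w\oplus u_\s$ on $\Lambda$ as follows: $u_\w$ is the cyclic shift
$e_{n\alpha}\mapsto e_{n+1,\alpha}$, and $u_\s$ is a unitary polar factor of
$F=P^\s U_0P^\s$. For real $\chi$ vanishing outside $\Lambda$,
\begin{equation}\label{local}
\|U_0\chi-\chi u\|+\|u\chi-\chi U_0\|\lesssim\Lip\chi .
\end{equation}
To see this, it suffices to bound $\|(U_0-u)\chi\|$, since the commutator bound
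and unitarity then give both terms. On the wire we use \eqref{wire} and the fact
that $|\chi|\le\Lip\chi$ in the last cell. On the sea,
$\|(1-P^\s)U_0P^\s\chi\|\lesssim\Lip\chi$ by \eqref{wire} and the commutator
bound. The same holds for $\|(u_\s-F)\chi\|$, because
$(1-|F|)^2\le1-|F|^2=P^\s U_0^\dagger(1-P^\s)U_0P^\s$. Subtracting a constant
shows also that $\|[u,\chi]\|\lesssim\Lip\chi$ for every function on the ring.

Put $U_\Lambda=e^{i\varepsilon H}\Theta u$, and choose $\chi=1$ on $\cW$ with
$\Lip\chi\lesssim1/N$. Then $\|U^t\chi-\chi U_\Lambda^t\|\lesssim t/N$, and
$\tau/N\lesssim\delta$. The operator $A=P^\s BP^\s$ satisfies
$\|B-A\|_1\le2MN\lesssim\delta d$. Its average
$\langle A\rangle=\langle A\rangle_{U_\Lambda}$ obeys
$\langle A\rangle=(1-e^{-1/\tau})A+e^{-1/\tau}U_\Lambda\langle A\rangle
U_\Lambda^\dagger$, which implies $\|\langle A\rangle\|_2^2\le\tr A\langle
A\rangle$. Therefore
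\begin{equation}\label{reduce}
\|\langle B\rangle_U\|_1\lesssim\delta d+\big(d\,\tr A\langle A\rangle\big)^{1/2}.
\end{equation}
From now on all operators act on $\Lambda$.

The disorder becomes additive under the Cayley transform, as in Ref.~\cite{FGP}.
For $z=e^{iE}$ put $Z=(1-z\Theta u)(1+z\Theta u)^{-1}$. For almost every $E$ this
is defined and anti-Hermitian. If $\Xi$ commutes with all $P_n$, $\re\Xi>0$, and
$1-\Xi$ is invertible, direct multiplication gives
\begin{equation}\label{cayley}
(Z+\Xi)^{-1}=(1+\Xi)^{-1}+2(1-\Xi)^{-1}(G-1)(1+\Xi)^{-1},\qquad
G=(1-zD\Theta u)^{-1},\quad D=\frac{1-\Xi}{1+\Xi}.
\end{equation}
We define
\begin{equation}
R=(\eta+Z-i\lambda H)^{-1},\qquad X=\eta RAR^\dagger,\qquad\text{so that}\qquad
\pm X\le\eta RR^\dagger=\re R .
\end{equation}
The symbol $\int$ denotes the average over $E\in[0,2\pi]$. With probability
$1-O(h^\infty)$ we have $\|H\|\le3$. For $\Xi=\eta-i\lambda H$ we then have
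$\|D\|\le e^{-\eta}$ and
$D=e^{-1/2\tau}e^{i\varepsilon H}+O(\eta\lambda+\lambda^3)$. Expanding $G$ in
powers of $z$ and using Parseval's identity gives
$\int X=\langle A\rangle+O(\lambda+\lambda^3/\eta)$ in norm. By \eqref{reduce},
the second inequality in \eqref{thm1} follows, with $c=\kappa/3$, once we show
\begin{equation}\label{goal}
\E\int h\tr AX\lesssim\delta\,\ell^{1/2}N .
\end{equation}

We separate the sea--sea part $H^{\s}=P^\s HP^\s$ of the disorder from the rest:
\begin{equation}
\cZ=Z-i\lambda H^{\s},\qquad b=\lambda(H-H^{\s}),\qquad
g_\omega=(\omega+\cZ)^{-1},\qquad R=(\eta+\cZ-ib)^{-1}.
\end{equation}
The operator $\cZ$ is anti-Hermitian, does not couple wire and sea, and is
independent of $b$. We will keep $\cZ$ fixed and average over $b$.

\medskip
We need one property of the sea: its local density of states is flat on average
over long stretches. This rests on the following estimate, which holds without
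any locality assumption. Let $C_0$ be a fixed operator with
$\|C_0\|^2\le1-\omega$, let $G(\Theta)=(1-z\Theta C_0)^{-1}$, and put
$r=e^{-\gamma}$. Then for every fixed $F$ with $\|F\|\le1$,
\begin{equation}\label{mart}
\E_\Theta\int\big|\tr F\,[G(\Theta)-G(r)]\big|^2\lesssim\frac{d\,\ell}{h\,\omega}.
\end{equation}

To prove it, reveal the phases one at a time in a uniformly random order. The
density of $\theta_n$ is $(1-r^2)/|e^{i\theta}-r|^2$ relative to $d\theta/2\pi$.
Since $G$ is analytic in each $e^{i\theta_n}$, a conditional expectation replaces
the unrevealed $e^{i\theta_n}$ by $r$. Let $S$ be the set of unrevealed cells and
$G_S$ the corresponding resolvent. Revealing $n\in S$ changes it to $G'$, with
\[
G'-G_S=(e^{i\theta_n}-r)\,e^{-i\theta_n}\,G_SP_n(G'-1).
\]
The conditional variance of this step is therefore at most
\[
(1-r^2)\,\|G_SP_n\|_2^2\int_0^{2\pi}\frac{d\theta_n}{2\pi}\,\|P_n(G'-1)\|_2^2 .
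\]
Any resolvent $G=(1-C_1)^{-1}$ obeys
$G(1-C_1C_1^\dagger)G^\dagger=G+G^\dagger-1$. For $G'$ this gives
$(G'-1)(G'-1)^\dagger\le(G'+G'^\dagger-1)/\omega$. The uniform average of $P_nG'$
over $\theta_n$ is $P_n$, so the last integral is at most $\tr P_n/\omega$. For
$G_S$ we have $1-C_1C_1^\dagger\ge(1-r^2)\sum_{n\in S}P_n$, so
$\int\sum_{n\in S}(1-r^2)\|G_SP_n\|_2^2\le d$. As $n$ is uniform in $S$, the step
contributes $\lesssim d/(h\omega|S|)$. Summing over $|S|=1,\dots,N$ proves
\eqref{mart}.

Now let $\chi_I$ be a partition of unity on the ring into tent functions of width
of order $L$, where $1/\eta_1\le L\le N$. Let $\eta\le\omega\le1/2$ and
$\|H^\s\|\le3$. For $A'=A$ or $A'=P^\s$ put $A'_I=(\chi_IA'+A'\chi_I)/2$. We claim
that
\begin{equation}\label{ldos}
\E_\Theta\int\sum_I|\Delta_I|^2\lesssim\frac{N\ell}{\omega}+\delta^2NL,\qquad
\Delta_I=h\tr A'_Ig_\omega-\frac{h\tr A'_I}{1+\omega}.
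\end{equation}
Use \eqref{cayley} on the sea with $\Xi=\omega-i\lambda H^\s$, so that
$C_0=Du_\s$ and $\|C_0\|^2\le1-\omega$. Apply \eqref{mart} to the test operator
built from $\sum_I\pm A'_I$ and average over independent signs. This bounds the
fluctuating part by $N\ell/\omega$.

It remains to bound the mean, in which $\Theta$ is replaced by $r$. Its $t$-th
Fourier coefficient in $E$ carries a factor $r^t$, so only
$t\le t_*=h^{-1}\varepsilon^{-1/10}$ matter. Replacing $\Xi$ by $\omega$ costs
$O((t+1)\lambda L)$ per coefficient, which is negligible. It therefore suffices to
show
\begin{equation}\label{mean}
\sum_{t=1}^{t_*}|h\tr A'_Iu_\s^t|^2\lesssim\delta^2L^2 .
\end{equation}
For $\gamma=\infty$ this step is absent. The case $A'=P^\s$ corresponds to $a=1$
and $\cW=\Lambda$, so we treat both cases together. Since
$\|[\chi_I,B]\|\lesssim1/L$,
\[
h\tr A'_Iu_\s^t=h\tr\chi_IBu^t
-h\sum_{n,\alpha}\chi_I(n)\langle e_{n\alpha}|B|e_{n+t,\alpha}\rangle+O(1).
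\]
By Bessel's inequality the second term has $\ell^2$ norm
$\lesssim hML\le\delta L$ as a function of $t$. In the first term, consider a site
$j\in\cW$ more than $\sqrt L$ cells from the ends of $\cW$. Applying \eqref{local}
to a tent of width $\sqrt L$ around $j$ gives
$\langle j|Bu^t|j\rangle=\langle j|\Op(a)U_0^t|j\rangle+O(t/\sqrt L)$. The other
sites of $\cW$ contribute $O(\sqrt L)$ in total.

Translation by $j$ sites turns $U_0$ into $e^{i\pi hj^2}U(y)$ with $y=hj$. Here
$U(y)$ has the kick factor $\exp\{2\pi i[ys+hs^2/2-V_0(y+hs)/h]\}$ at site $s$,
which has period 1 in $y$. Hence
$\langle j|\Op(a)U_0^t|j\rangle=e^{i\pi htj^2}v_t(hj)$ with periodic $v_t$. From
$\|sU(y)^t|0\rangle\|\lesssim t/h$ we get $|v_t'|\lesssim t^2/h$, so the Fourier
coefficients of $v_t$ have absolute sum $\lesssim t^2/h$. Let $J'$ be of order
$L/h\ge\varepsilon^{-2}$. By \eqref{param}, the numbers $htm$ with $0\le m\le J'$
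are separated by $h^2(tJ')^{-3/2}$ modulo 1. Weyl differencing then gives, for at
most $J'$ consecutive $j$ and any $\beta$,
\[
\Big|\sum_je^{i\pi htj^2+i\beta j}\Big|^2\lesssim
J'+\sum_{m=1}^{J'}\frac1{\dist(htm,\mathbb Z)}\lesssim h^{-2}(tJ')^{3/2}\ell .
\]
After summation by parts,
$|h\tr\chi_IBu^t|/L\lesssim t^{11/4}h^{-2}(\varepsilon\ell)^{1/2}+t/\sqrt L$. The
squares sum to $\lesssim h^{-21/2}\varepsilon^{7/20}\ell\le h^3$, because
$k\ge40$. This proves \eqref{mean} and \eqref{ldos}.

\medskip
We now turn to the average over $b$. Following the strategy of Black, Drogin, and
Hern\'andez~\cite{BDH}, we obtain an a priori bound from matrix concentration and
then integrate by parts. Because the sea is arbitrary, we use a norm adapted to
it. Define
\begin{equation}
Y^2=1+\sum_{\omega}\re g_\omega,\qquad \hat F=Y^{-1}FY^{-1},\qquad
\|F\|_Y=\|\hat F\|,\qquad \mu_n=h\tr P_n^\s Y^2 ,
\end{equation}
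where $\omega$ runs over $\eta_1,2\eta_1,4\eta_1,\dots$ up to $1/2$. Functional
calculus gives $\|Y\|^2\lesssim1/\eta_1$ and $\|g_{\eta_1}\|_Y\lesssim1$, and
$\|g_\omega\|_Y\lesssim\eta_1/\omega$ for $\omega\le\eta_1$. On the wire, $Y^2$
acts in the same way in each channel. By \eqref{cayley} its matrix elements there
are $\lesssim\ell e^{-\eta_1|n-m|}$, with distances measured on the ring.

Call $(E,\Theta,H^\s)$ \textit{good} if $\|H^\s\|\le3$ and
\begin{equation}\label{good}
\lambda^2\sum_{n\in I}\mu_n\le\delta\quad\text{for every arc $I$ of
$\lceil1/\eta_1\rceil$ cells},\qquad \lambda^2\mu_n\le h^{1/3}\quad\text{for every }n .
\end{equation}
For uniformly distributed $E$, the complement has probability
$\lesssim\delta^2\ell^3$. Indeed, \eqref{ldos} with $L=1/\eta_1$ gives
$\E\int\sum_I(\sum_n\chi_I(n)\mu_n)^2\lesssim\ell^3N/\eta_1$. The first condition
therefore fails with probability
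$\lesssim\delta^{-2}\ell^3\lambda^4N/\eta_1\lesssim\delta^2\ell^3$.

For the second condition, write a diagonal element of $g_\omega$ on the sea as
$(\xi-i\lambda H_{jj})^{-1}$, with $\re\xi>0$ and $\xi$ independent of $H_{jj}$.
Averaging over $H_{jj}$ gives
$\E\,h\tr P_n^\s\re g_\omega\lesssim(\lambda\sqrt h)^{-1}$~\cite{Wegner}. Changing
one row and column of $H^\s_n$ has rank at most two, so it changes
$h\tr P^\s_ng_\omega$ by $O(h/\omega)$. The bounded-difference
inequality~\cite{GL} shows that deviations larger than $h^{1/3}/\omega$ have
probability $O(h^\infty)$. Summing over $\omega$ gives
$\lambda^2\mu_n\lesssim\lambda\ell h^{-1/2}+h^{1/3}\delta^{14}$ for all $n$, as
required.

Fix a good triple, and let a bar denote the average over $b$. Note that
$\sum_n\mu_n\prec N$ and $h\tr Y^2\prec N$. The covariance of $b$ is the positive
map
\begin{equation}
\cS(F)=\overline{bFb}=\lambda^2h\sum_n\big[(\tr P_nF)\,P_n^\w+(\tr P_n^\w F)\,P_n^\s\big].
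\end{equation}
The Gaussian matrix $YbY$ has mean square $Y\cS(Y^2)Y$. With $\mu=\sum\mu_nP_n$,
the Schur test on the wire and \eqref{good} give
\begin{equation}\label{sigma}
\|Y\cS(Y^2)Y\|\lesssim\lambda^2\ell/\eta_1+\lambda^2\|Y\mu P^\w Y\|\lesssim\ell\delta .
\end{equation}
A centered Hermitian Gaussian matrix of dimension $d$, whose mean square has norm
$\sigma^2$, has norm at least $t$ with probability at most
$2d\,e^{-t^2/2\sigma^2}$~\cite{Tropp}. So with probability $1-O(h^\infty)$ the Born
series for $R_1=(\eta_1+\cZ-ib)^{-1}$ converges, and $\|R_1\|_Y\lesssim1$. The
identity $R=R_1+(\eta_1-\eta)R_1^2+(\eta_1-\eta)^2R_1RR_1$ then gives
$\|R\|_Y\lesssim\eta_1/\eta$. On the exceptional event $\|R\|_Y\le1/\eta$, which is
polynomial in $1/h$. Hence
\begin{equation}\label{apriori}
\overline{\|R\|_Y^4}\prec1,\qquad\overline{\|X\|_Y^4}\prec1 ,
\end{equation}
where for $X$ we used $\|X\|_Y\lesssim\|R\|_Y^2$ and the eighth moment.

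Next we show that $\cS(R)$ and $\cS(X)$ hardly fluctuate. Write $b=\sum_i\xi_ib_i$
with independent standard Gaussians $\xi_i$. Every block of $b$ has a wire index,
and $\|P_n^\w Y\|^2\lesssim\ell$. Thus
\[
\sum_i|\tr FYb_iY|^2\le\lambda^2h\sum_n\big(\|P_n^\w YFYP_n\|_2^2
+\|P_nYFYP_n^\w\|_2^2\big)\lesssim\frac{\lambda^2h\ell}{\eta_1}\|F\|_2^2
\lesssim h\|F\|_2^2 .
\]
The derivatives are $\partial_i\hat R=i\hat RYb_iY\hat R$ and
$\partial_i\hat X=i\hat RYb_iY\hat X-i\hat XYb_iY\hat R^\dagger$. By the Gaussian
Poincar\'e inequality and \eqref{apriori}, both $\tr F\hat R$ and $\tr F\hat X$
have variance $\prec h\|F\|_2^2$.

The map $\cT(F)=Y\cS(YFY)Y$ is symmetric under the trace pairing. It has three
parts, labeled by the pairs $(i,j)=(\w,\w),(\w,\s),(\s,\w)$. For each part,
$\sum_F\|\cT(F)\|_2^2$ over an orthonormal basis of matrices equals
\[
\lambda^4h^2\sum_{n,m}\tr(P_n^iY^2P_m^iY^2)\,\tr(P_n^jY^2P_m^jY^2)
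\lesssim\lambda^4h^2\,M\ell^2\,\frac{\tr Y^2}{\eta_1}\prec1 .
\]
Here the wire factor was bounded by $M\ell^2$ and the other factor was summed.
Adding the variances over this basis gives
\begin{equation}\label{fluct}
\overline{\|Y\cS(R-\bar R)Y\|_2^2}+\overline{\|Y\cS(X-\bar X)Y\|_2^2}\prec h .
\end{equation}

Gaussian integration by parts yields the exact identities
\[
\overline{(\eta+\cZ+\cS(R))R}=1,\qquad
\overline{(\eta+\cZ+\cS(R))X}=\overline{(\eta A+\cS(X))R^\dagger}.
\]
Put $\Sigma=\cS(\bar R)$, which has $\re\Sigma\ge0$, and
$R_\Sigma=(\eta+\cZ+\Sigma)^{-1}$. The first identity reads
$R_\Sigma=\bar R+R_\Sigma\overline{\cS(R-\bar R)R}$. By \eqref{apriori} and
\eqref{fluct}, it gives first $\|R_\Sigma\|_Y\prec1$ and then
$\|R_\Sigma-\bar R\|_Y\prec h^{1/2}$. We insert this in the second identity, using
$\|Y\cS(\bar X)Y\|\prec1$ from \eqref{sigma}. Writing $\simeq$ for equality up to
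$O(\zeta)$ in $\|\cdot\|_Y$, we obtain
\begin{equation}\label{kinetic}
\bar R\simeq R_\Sigma,\qquad
\bar X\simeq R_\Sigma\,\big(\eta A+\cS(\bar X)\big)\,R_\Sigma^\dagger .
\end{equation}
Such an error changes $M^{-1}\tr P_n^\w(\cdot)$ by $O(\zeta)$ and
$h\tr P_n^\s(\cdot)$ by $O(\zeta)\mu_n$.

\medskip
The one-way motion of the island now makes Eq.~\eqref{kinetic} solvable. On the
wire, $\eta+\Sigma$ is a number $\Xi_n=\eta+\lambda^2h\tr P_n\bar R$ in each cell.
By \eqref{good} and \eqref{apriori}, $\Xi_n=O(\zeta)$ and $\sum_n|\Xi_n|\prec1$. Put
$D_n=(1-\Xi_n)/(1+\Xi_n)$, so that $|D_n|\le e^{-\eta}$. Paths that wind around the
ring contribute $O(h^\infty)$, since $\eta N\ge1/\delta$. Up to such terms,
\eqref{cayley} gives in each channel
\begin{equation}\label{kernel}
(R_\Sigma)_{nn}=\frac1{1+\Xi_n},\qquad
|(R_\Sigma)_{nm}|=\frac{2\prod_{m<j<n}|D_j|}{|1+\Xi_n||1+\Xi_m|}\quad(n-N<m<n).
\end{equation}
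The diagonal element is $1+O(\zeta)$ whatever the sea does. Hence
$\Sigma=\Gamma(1+O(\zeta))$ in every cell of the sea. By the resolvent identity,
$R_\Sigma P^\s\simeq g$, where $g=g_{\eta+\Gamma}P^\s$ is the uniformly damped
resolvent of the sea.

Introduce the real numbers
\[
\rho_n=h\tr P_n^\s\re\bar R,\qquad s_n=h\tr P_n^\s\bar X,\qquad
f_n=M^{-1}\tr P_n^\w\bar X .
\]
In cell $n$, $\cS(\bar X)$ equals $\Gamma f_n$ on the sea and
$y_n=\lambda^2s_n+\Gamma f_n$ on the wire. We have $|y_n|\le\re\Xi_n$ and
$\re\Xi_n=\eta+\lambda^2\rho_n+\Gamma(1+O(\zeta))$. Define the occupation of the
wire by
\[
\varphi_n=\sum_{m<n}\frac{4y_m}{|1+\Xi_m|^2}\prod_{m<j<n}|D_j|^2 ,
\qquad\text{so that}\qquad
\nabla\varphi_n:=\varphi_{n+1}-\varphi_n=\frac{4(y_n-\varphi_n\re\Xi_n)}{|1+\Xi_n|^2},
\]
with all sequences extended periodically. Since
$1-|D_n|^2=4\re\Xi_n/|1+\Xi_n|^2$, we have $|\varphi_n|\le1$. Equations
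\eqref{kinetic} and \eqref{kernel} give $f_n=\varphi_n+O(\zeta)$. The terms
proportional to $\Gamma$ therefore cancel in $\nabla\varphi_n$, leaving
$4\lambda^2(s_n-\rho_n\varphi_n)$ and an error of total absolute sum
$\lesssim\eta N$.

On the sea, \eqref{kinetic} becomes
\begin{equation}\label{sea}
P^\s\bar XP^\s\simeq g\,(\eta A+\Gamma\varphi)\,g^\dagger,\qquad
P^\s(\re\bar R)P^\s\simeq(\eta+\Gamma)\,gg^\dagger .
\end{equation}
Put $q_{nm}=\Gamma h\|P_ngP_m\|_2^2$ and $Q=N+\sum_{n,m}q_{nm}$. The row sums of $q$
equal its column sums, because $g$ is normal. Using $\eta/\Gamma\approx\delta^8$,
we arrive at
\begin{equation}\label{balance}
\nabla\varphi_n=4\lambda^2\sum_mq_{nm}(\varphi_m-\varphi_n)+e_n,\qquad
\sum_n|e_n|\lesssim\lambda^2\delta^8Q .
\end{equation}
Multiply by $\varphi_n$ and sum around the ring. The left side gives
$-\frac12\sum(\nabla\varphi_n)^2$, which is $O(\zeta)$ because
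$|\nabla\varphi_n|\lesssim|\Xi_n|$. The main term on the right gives
$-2\lambda^2\sum q_{nm}(\varphi_m-\varphi_n)^2$. Hence
$\sum q_{nm}(\varphi_m-\varphi_n)^2\lesssim\delta^8Q$. The Cauchy--Schwarz
inequality in \eqref{balance} then shows that the occupation varies slowly:
\begin{equation}\label{slow}
\sum_n|\nabla\varphi_n|\lesssim\lambda^2\delta^4Q .
\end{equation}

\medskip
We can now prove \eqref{goal}. By \eqref{sea},
$h\tr A\bar X=\Gamma h\tr Ag\varphi g^\dagger+O(\delta^8Q)$. Take tents $\chi_I$ of
width $L=\lambda^{-2}\delta^{-3}$. Let $\Delta_I^A$ and $\Delta_I^P$ be the
quantities in \eqref{ldos} for $A'=A$ and $A'=P^\s$, at $\omega=\eta+\Gamma$. Since
$\Gamma L\approx\delta^{-2}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Delta}
\E\int\Delta\lesssim\delta\ell^{1/2}N,\qquad
\Delta:=\sum_I\big(|\Delta_I^A|+|\Delta_I^P|\big),
\end{equation}
on the event $\|H^\s\|\le3$. Moreover,
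$\Gamma h\tr\chi_Ig^\dagger g\le h\tr\chi_I\re g\lesssim L+|\Delta_I^P|$, and so
$Q\lesssim N+\Delta$.

Replace $\varphi$ by $\tilde\varphi=\sum_I\varphi_I\chi_I$, where $\varphi_I$ is
its value at the center of the tent. The last bound and \eqref{slow} show that
this costs $\lesssim L\sum|\nabla\varphi_n|+\Delta\lesssim\delta Q+\Delta$. Next
commute $\tilde\varphi$ through $g$. In \eqref{cayley} we have
$[G,\tilde\varphi]=G\,zD\Theta[u_\s,\tilde\varphi]\,G$, with $\|G\|\lesssim1/\Gamma$
and $\|G\|_2\lesssim\|g\|_2+d^{1/2}$. This costs
$\lesssim Q/(\Gamma L)\lesssim\delta^2Q$. What remains is
\[
\re\,\Gamma h\tr A\tilde\varphi gg^\dagger
=\frac{\Gamma}{\Gamma+\eta}\sum_I\varphi_I\,\re\,h\tr A_Ig .
\]
As $a$ has zero mean and the wire fills a fraction $O(\delta)$ of each cell,
$h\tr A_I=O(\delta L)$. The sum is therefore $\lesssim\delta N+\Delta$. Thus
$|h\tr A\bar X|\lesssim\delta N+\Delta$ for every good triple.

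The bad triples are controlled by a sum rule. We always have
$|\tr AX|\le\tr\re R$, and \eqref{cayley} gives $\int h\tr\re R\le hd=N+O(h)$. For
good triples, \eqref{sea} gives $h\tr\re\bar R\ge N-O(\delta N)-\Delta$. The bad
triples have probability $\lesssim\delta^2\ell^3$. By \eqref{Delta}, the good
triples exhaust the sum rule up to $O(\delta\ell^{1/2}N)$, which bounds the
contribution of the bad ones. This proves \eqref{goal}.

The first inequality in \eqref{thm1} holds because time averaging leaves
$\langle\psi|B|\psi\rangle$ unchanged. In a finite sample, \eqref{local} remains
valid for blocks at least $N$ cells away from the ends. The $O(N)$ cells near the
ends form a fraction $\lesssim\delta^{-10}h^{1/2}$ of the sample. Summing over
windows gives \eqref{thm2} and completes the proof.

\medskip
The proof shows where the usual separation of eigenstates breaks down. That
separation requires the couplings between different regions to be smaller than
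the spacing of the levels they connect. By \eqref{kernel}, a transporting island
offers a flat density of states on all the quasienergy scales considered. Hence
even a level on a \textit{non-transporting} island acquires the width $\Gamma$
and mixes with many distant levels. The disorder alone does not have this effect.
For $T=V_0=0$ the cells decouple, $\varepsilon$ lies far below the level spacings
of a typical cell, and the eigenstates stay on the invariant circles
$x=\text{const}$.

The theorem has limits. It concerns almost all eigenstates, not all of them, and
averages over windows, not single cells. It is therefore compatible with states
whose type changes from cell to cell, as seen in Ref.~\cite{HKOS}. The exponent $c$ is
small and not optimized. We do not prove localization on the infinite line,
although the dynamical bound in \eqref{thm1} holds for any spectral type. Finally,
the perfectly clean system is not covered. There the coupling is due to dynamical
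tunneling, whose rates differ exponentially from torus to torus~\cite{flood}. Does
uniformity survive when a few channels dominate? How weak may the disorder be
before this question arises?

Equation~\eqref{thm1} also describes an experiment with kicked atoms. Prepare an
ensemble on any fixed region of phase space in every cell of a long window.
Averaged over the time $\tau$, its state is close in trace norm to that of an
initially uniform ensemble. This is an ensemble version of the loss of memory
predicted in Ref.~\cite{HKOS}. It holds even for atoms prepared on an island that
does not move, as long as some other island does.

\begin{thebibliography}{99}
\bibitem{standard} With the roles of position and momentum exchanged, the standard
map is $V_0=0$, $T'(p)=(K/2\pi)\sin2\pi p$. Take $x_0=0$, $K\sin2\pi p_0=2\pi$, and
$\cos2\pi p_0<0$. Then $2\cos2\pi\nu=2-(K^2-4\pi^2)^{1/2}$.
\bibitem{dioph} In $[h_0,2h_0]$ only denominators $q\gtrsim1/h_0$ exclude anything,
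and the excluded measure is
$\lesssim\sum_{q\gtrsim1/h_0}h_0^3q^{-3/2}\lesssim h_0^{7/2}$. The values
$1/h=n+(\sqrt5-1)/2$ used in Ref.~\cite{HKOS} are allowed, since for them
$\dist(qh,\mathbb Z)\ge1/[(n+2)q]$.
\end{thebibliography}

\end{document}
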